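\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\TT}{\ensuremath{\mathsf{MLTT_s}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\fst}{\mathsf{fst}\,}
\newcommand{\snd}{\mathsf{snd}\,}
\newcommand{\Ne}{\mathsf{Ne}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\neu}{\mathsf{ne}\,}
\newcommand{\id}{\mathsf{id}}
\newcommand{\wk}{\mathsf{wk}}
\newcommand{\len}{\mathop{\mathrm{len}}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\up}{\mathord{\uparrow}}
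\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\atom}[1]{\langle #1\rangle}
\newcommand{\of}{\mathord{:}}
\newcommand{\para}[1]{\medskip\noindent\emph{#1.}\ }

\title{Deciding Martin-L\"of Type Theory modulo\\ Associativity, Currying and Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dependent pair types are associative and unital, functions can be curried, and function types distribute over pair types, but in type theory all of this holds only up to isomorphism. We consider Martin-L\"of type theory with universes, identity types and large eliminations in which these isomorphisms are judgemental equalities. Function and pair types are then neither injective nor disjoint. We prove that the theory nevertheless has unique normal forms, canonicity, and decidable equality and type checking. The proof uses a Kripke model whose types are prefix codes in a monoid. One instance of the model factors every type uniquely into primes. A second instance, defined from this factorization, yields the normal forms.
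\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

In proof assistants based on dependent types, a mathematical structure is an iterated $\Sigma$-type and a construction on structures has an iterated $\Pi$-type. The same data can be bracketed in many ways. A ring may be a type with two operations and some laws, or a group with one further operation and some laws. A family of pointed types may be a single function, or a family of types together with a family of points. These presentations are isomorphic but not convertible, so the user has to insert the isomorphisms by hand.

For simple types with $1$, $\times$ and $\to$, the definable isomorphisms are known \cite{Sol83,BDL92}. They are generated by the commutativity of $\times$ and by three groups of laws: the monoid laws for $\times$, currying, and the distributivity of $\to$ over finite products. The three groups have dependent versions. Awodey and Newstead \cite{AN18} organize the first two into a pseudomonad and a pseudoalgebra. Aberl\'e and Spivak \cite{AbS24} treat the third as a distributive law and use univalence to obtain propositional equalities. It is natural to ask whether these laws can hold \emph{judgementally}, with the canonical isomorphisms being identities, while type checking remains decidable. Commutativity cannot be treated in this way (Example~\ref{ex:comm}).

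We answer this question for all three groups at once. The theory, called \TT, is defined in Section~\ref{sec:syntax}.

\begin{thm}\label{thm:main}
In \TT, every type and every term has a computable normal form, and judgemental equality coincides with identity of normal forms. All judgements of \TT\ are decidable. Every closed term of type $\N$ is equal to exactly one numeral.
\end{thm}

The usual equality algorithms inspect the outermost former of a type, and their correctness rests on the injectivity and disjointness of type formers \cite{AS12,AOV18}. In \TT, every type is both a $\Pi$-type and a $\Sigma$-type. One would like to flatten types into telescopes \cite{dB91} instead. With large eliminations, however, substitution changes the length of a telescope, and the codomain of a single function can have a different length at each argument (Example~\ref{ex:vec}).

We first axiomatize what is needed of neutral terms (Section~\ref{sec:neutrals}) and build a Kripke model from any system of neutrals (Section~\ref{sec:model}). A coarse system gives unique factorization of types and canonicity (Section~\ref{sec:meta}). A finer system, which cannot be defined before factorization is known, gives normal forms and decidability (Section~\ref{sec:nf}).

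\subsection*{Contribution and Related Work}

Our contribution is the meta-theory in Theorem~\ref{thm:main}. The proposal to identify isomorphic types is not ours, and neither is the idea of making $\Sigma$ strictly associative. D\'iaz-Caro and Dowek \cite{DD19} prove normalization for a simply typed calculus modulo isomorphisms, and Sottile, D\'iaz-Caro and Mart\'inez L\'opez \cite{SDM21} extend it to polymorphism. These calculi include commutativity, at the price of non-deterministic projections, and their types do not depend on terms. We know of no earlier decidability proof for a dependent theory with universes and large eliminations that has the monoid laws for $\Sigma$, with or without the laws for $\Pi$.

Our model is a proof-relevant Kripke logical relation over terms modulo equality, in the style of Altenkirch and Kaposi \cite{AK17} and Coquand \cite{Coq19}, with Hofmann--Streicher universes \cite{HS97}. In such models the laws hold only up to isomorphism. We make them equalities by interpreting pairing as multiplication in a monoid and application as a left quotient. Viewing a function as a map on stacks of arguments is familiar from continuation models \cite{SR98}; here the stacks are themselves values. The division into two Kripke relations, where the first supplies facts about types that the second needs, is a technique of Abel and Scherer \cite{AS12}. Abel, \"Ohman and Vezzosi \cite{AOV18} obtain both relations from one parametrized construction, as we do.

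\section{Type Theory with Strict Isomorphisms}\label{sec:syntax}

\subsection{Rules}

We start from intensional Martin-L\"of type theory, presented as a category with families \cite{Dyb96}. Its judgements concern contexts, substitutions, types, terms, and their equalities. The syntax is fully annotated: each former records the contexts and types that occur in its rule. We leave annotations implicit, write variables by name, and suppress weakening where possible.

\para{Types and terms} The theory has the following types.
\begin{itemize}
\item $1$, $\Sigma(x\of A).B$ and $\Pi(x\of A).B$, with their $\beta$- and $\eta$-laws. The element of $1$ is $\star$.
\item $\N$, with $0$, $\suc$ and $\rec(C,z,u,t)$. The motive $C$ is any type over $x\of\N$, and the step $u$ is a term over $x\of\N,\,y\of C$.
\item $\Id(A,a,b)$, with $\refl$ and $\J(C,c,t)$. The motive $C$ is any type over $y\of A,\,w\of\Id(A,a,y)$.
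\item Universes $\U_m$ for $m\in\mathbb N$, with decodings $\El_m$.
\end{itemize}
The eliminators have the usual computation rules. Each $\U_m$ has codes for $1$, $\N$, $\Sigma$, $\Pi$ and $\Id$, and for $\U_k$ and $\El_k(c)$ when $k<m$. These codes decode to the expected types. As with cumulative universes \`a la Russell, a code is determined by its type: there is a rule that infers $c=c':\U_m$ from $\El_m(c)=\El_m(c')$.

\para{Strict isomorphisms} \TT\ adds the following equations between types and between terms.
\[
\begin{array}{l@{\quad}r@{\;=\;}l@{\qquad}r@{\;=\;}l}
\text{(L1)}&\Sigma(x\of 1).B & B[\star] & (\star,b)& b\\
\text{(L2)}&\Sigma(x\of A).1 & A & (a,\star)&a\\
\text{(L3)}&\Sigma(w\of\Sigma(x\of A).B).C & \Sigma(x\of A).\Sigma(y\of B).C[(x,y)] & ((a,b),c)&(a,(b,c))\\[.5ex]
\text{(L4)}&\Pi(x\of 1).B & B[\star] & f\,\star&f\\
\text{(L5)}&\Pi(w\of\Sigma(x\of A).B).C & \Pi(x\of A).\Pi(y\of B).C[(x,y)] & f\,(a,b)&f\,a\,b\\[.5ex]
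\text{(L6)}&\Pi(x\of A).1 & 1 & \star\,a&\star\\
\text{(L7)}&\Pi(x\of A).\Sigma(y\of B).C & \Sigma(g\of\Pi(x\of A).B).\Pi(x\of A).C[g\,x/y] & (g,h)\,a&(g\,a,h\,a)
\end{array}
\]
Each term equation is well typed because of the type equation on its line. It says that the canonical isomorphism is the identity. By $\eta$, (L7) gives $\lambda x.(b,c)=(\lambda x.b,\lambda x.c)$.

\para{Initiality} The rules form a partial Horn theory in which each former is defined exactly when the premises of its rule hold. Every partial Horn theory has an initial model, consisting of the provably defined expressions modulo provable equality \cite{PV07}. As usual, the contexts of this model are exactly the finite lists of types. Until Section~\ref{sec:decide}, types and terms are elements of this model, so $=$ is judgemental equality. We write $\Tm(\Gamma,A)$ for the terms of type $A$ over $\Gamma$.

Our meta-theory is ZFC with Grothendieck universes $G_0\in G_1\in\cdots$, all belonging to a further universe $G_\omega$, and with $\mathbb N\in G_0$.

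\subsection{Examples}

\begin{exa}[Type formers overlap]
We have $(\N\times\N)\times\N=\N\times(\N\times\N)$, so $\Sigma$ is not injective. The two first projections on this type are told apart by their annotations. Moreover, $A=1\times A=1\to A$ for every type $A$.
\end{exa}

\begin{exa}[Large eliminations]\label{ex:vec}
Define $T\,0=1$ and $T(\suc\,x)=\N\times T\,x$ by recursion into $\U_0$. A variable $f:\Pi(x\of\N).T\,x$ does not split into smaller parts. Yet $f\,0$ has no components and $f\,2$ has two. Likewise, $\Sigma(x\of\N).T\,x$ is a telescope of length two, but an element $(3,t)$ has four components.
\end{exa}

\begin{exa}[Commutativity]\label{ex:comm}
If we also imposed $A\times B=B\times A$ with $(a,b)=(b,a)$, then $(0,1)=(1,0):\N\times\N$ would give $0=1$.
\end{exa}

\section{Neutrals and Descriptions}\label{sec:neutrals}

We use neutrals in a broad sense that includes tuples of neutrals. The data of a \emph{system of neutrals} are as follows.
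\begin{itemize}
\item A collection of \emph{good} types and a collection of \emph{good} terms.
\item Countable sets $\Ne(\Gamma,A)\in G_0$ with maps $|\cdot|:\Ne(\Gamma,A)\to\Tm(\Gamma,A)$.
\item The following operations on neutrals, each of which is mapped by $|\cdot|$ to the operation on terms of the same name:
\begin{equation}\label{eq:ops}
x,\quad \star,\quad (n,n'),\quad \fst n,\quad \snd n,\quad n\,a,\quad \rec(C,z,u,n),\quad \J(C,c,n).
\end{equation}
Here $x$ is a variable, $C$ is a good type, and $a,z,u,c$ are good terms.
\item An operation $n\sigma$ with $|n\sigma|=|n|\sigma$. Here $\sigma:\Delta\to\Gamma$ is a \emph{neutral substitution}, that is, a list of neutrals whose terms form a substitution from $\Delta$ to $\Gamma$.
\end{itemize}
Identities, weakenings $\wk$ and composites of neutral substitutions are defined entrywise. We omit $|\cdot|$ when a neutral is used as a term.

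\para{Descriptions} A description is a flattened type. \emph{Descriptions} $d,e$ and \emph{prime descriptions} $p,q$ over $\Gamma$ are given by
\[
d::=()\mid p\cdot d
\qquad\qquad
p::=\N\mid\U_m\mid\Id(d,a,b)\mid\El_m(n)\mid\Pi(p,q).
\]
They denote types $|d|$ and $|p|$, with $|()|=1$, $|p\cdot d|=\Sigma(x\of|p|).|d|$, and the evident clauses for primes. In $p\cdot d$ and $\Pi(p,q)$, the second part is over $\Gamma,x\of|p|$. In $\Id(d,a,b)$, the terms $a,b:|d|$ are good. In $\El_m(n)$, we have $n\in\Ne(\Gamma,\U_m)$.

We write $d\cdot e$ for concatenation and $\Gamma.d$ for the extension of $\Gamma$ by one variable for each entry of $d$. The tuple of these variables is $x_d\in\Ne(\Gamma.d,|d|)$. By $\eta$, the substitution of $x_d$ for a variable of type $|d|$ is invertible.

\begin{defi}\label{def:system}
The data above form a \emph{system of neutrals} if the following hold.
\begin{enumerate}[(N1)]
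\item Neutral substitutions preserve goodness. They act functorially on neutrals, satisfy $x\sigma=\sigma(x)$, and commute with the other operations in \eqref{eq:ops}.
\item $\Ne(\Gamma,1)=\{\star\}$, and pairing is a bijection inverse to the projections. The term equations of (L1)--(L7) hold for neutrals, with good terms as arguments of applications.
\item Every neutral is generated by the operations \eqref{eq:ops}.
\item Every type that has a description is good. The following terms are good: $\star$, $0$ and $\refl$; the terms $\suc\,a$, $(a,b)$ and $\lambda x.b$ for good $a,b$; every code whose decoding is good; and $|n|$ whenever $n$ has type $\N$, $\Id(A,a,b)$, or $\El_m(n')$ for a neutral $n'$.
\end{enumerate}
\end{defi}

Fix such a system. By (N1), contexts and neutral substitutions form a category $\W$, which acts on descriptions.

\para{Function types} For $d=p_1\cdots p_k$, put $\Pi^*(d,q)=\Pi(p_1,\dots\Pi(p_k,q)\dots)$. If $x_d$ is good and $e$ is a description over $\Gamma.d$, define $\Pi(d,e)$ by recursion on the length of $e$:
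\[
\Pi(d,())=(),\qquad
\Pi(d,q\cdot e)=\Pi^*(d,q)\cdot\Pi\bigl(d,\,e[g\,x_d/y]\bigr).
\]
Here $y$ is the variable for $q$ and $g$ is the variable for $\Pi^*(d,q)$. The application $g\,x_d$ is well typed by (L4) and (L5). Let
\[
\theta_{d,e}:\Gamma.\Pi(d,e).d\longrightarrow\Gamma.d.e
\]
be the neutral substitution that replaces each variable $y_i$ of $e$ by $g_i\,x_d$. These constructions commute with neutral substitutions.

\begin{lem}[Calculating with descriptions]\label{lem:desc}
Let $|d|=A$ and $|e|=B[x_d]$.
\begin{enumerate}[\em(1)]
\item $|d\cdot e|=\Sigma(x\of A).B$ and $x_{d\cdot e}=(x_d,x_e)$.
\item If $x_d$ is good, then $|\Pi(d,e)|=\Pi(x\of A).B$ and $x_{\Pi(d,e)}\,x_d=x_e\theta_{d,e}$.
\item For descriptions over the appropriate contexts, with $x_d$ and $x_{d'}$ good,
\begin{gather*}
\Pi((),e)=e,\qquad \Pi(d\cdot d',e)=\Pi(d,\Pi(d',e)),\\
\Pi(d,e\cdot e')=\Pi(d,e)\cdot\Pi(d,e'\theta_{d,e}).
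\end{gather*}
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is by induction on $d$, using (L1), (L3) and (N2).

Part (2) is by induction on the length of $e$. The empty case follows from (L6) and $\Ne(\Gamma,1)=\{\star\}$. If $e=q\cdot e'$, then $B=\Sigma(y\of Q).B'$ with $Q[x_d]=|q|$ and $B'[x_d]=|e'|$. By (L4) and (L5), $|\Pi^*(d,q)|=\Pi(x\of A).Q$. Apply the induction hypothesis to $e'[g\,x_d/y]$, and conclude by (L7) for types and for neutrals.

The equations in (3) are also proved by induction on the length of $e$. The first uses $g\,\star=g$, and the third only unfolds the definition. For the second, the heads agree because $\Pi^*(d\cdot d',q)=\Pi^*(d,\Pi^*(d',q))$. In the tails, the variable for $q$ is replaced by $g\,(x_d,x_{d'})$ on the left and by $g\,x_d\,x_{d'}$ on the right. These are equal by (N2).
\end{proof}

\section{A Kripke Model of Prefix Codes}\label{sec:model}

\subsection{Values}

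A \emph{word} is a finite sequence of arbitrary sets. A \emph{value} $v$ over $\Gamma$ assigns a word $v(\sigma,w)$ to each $\sigma:\Delta\to\Gamma$ in $\W$ and each value $w$ over $\Delta$. We require that only a set of these words be nonempty, and we identify $v$ with its graph on that set. This is a definition by recursion on rank. Let $V(\Gamma)$ be the set of values over $\Gamma$ in $G_\omega$.

Let $\eps$ be the value whose words are all empty. Define \emph{restriction}, \emph{product} and \emph{quotient} by
\begin{gather*}
(v\sigma)(\tau,w)=v(\sigma\tau,w),\qquad
(v\cdot v')(\sigma,w)=v(\sigma,w)\,v'(\sigma,w),\\
(v/a)(\sigma,w)=v(\sigma,\,a\sigma\cdot w).
\end{gather*}
The product concatenates words pointwise, so each $V(\Gamma)$ is a cancellative monoid. Each universe $G_m$ is closed under the three operations. Restriction commutes with product and quotient, and
\begin{equation}\label{eq:values}
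v/\eps=v,\qquad v/(a\cdot b)=(v/a)/b,\qquad \eps/a=\eps,\qquad (v\cdot v')/a=(v/a)\cdot(v'/a).
\end{equation}
With product as pairing and quotient as application, the monoid laws and \eqref{eq:values} are precisely the seven term equations. To recover projections and abstraction we need one more notion. A set $X\subseteq V(\Gamma)$ is a \emph{prefix code} if, for $a,a'\in X$ and arbitrary values $w,w'$,
\[
a\cdot w=a'\cdot w'\quad\text{implies}\quad a=a'.
\]
By cancellation, it then also implies $w=w'$.

\subsection{Semantic Types}

A map or family is called \emph{natural} if it commutes with restriction.

\begin{defi}
A \emph{semantic type} $\A$ over $\Gamma$ consists of an underlying type $A$ over $\Gamma$ and of
\begin{enumerate}[(1)]
\item prefix codes $\A_\sigma\subseteq V(\Delta)$ for $\sigma:\Delta\to\Gamma$, such that $a\in\A_\sigma$ implies $a\tau\in\A_{\sigma\tau}$;
\item natural maps $|\cdot|:\A_\sigma\to\Tm(\Delta,A\sigma)$ whose values are good;
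\item natural maps $\up:\Ne(\Delta,A\sigma)\to\A_\sigma$ with $|\up n|=|n|$;
\item a description $d$ with $|d|=A$.
\end{enumerate}
We require $\A\in G_\omega$. Restriction is given by $(\A\sigma)_\tau=\A_{\sigma\tau}$, with description $d\sigma$. We write $a\in\A$ for $a\in\A_\id$.
\end{defi}

Note that $x_d$ is good, since it is the term of $\up x_d$. A \emph{family} $\B$ over $\A$ consists of a type $B$ over $\Gamma,x\of A$ and of semantic types $\B(\sigma,a)$ for $a\in\A_\sigma$. We require that $\B(\sigma,a)$ have underlying type $B[\sigma,|a|]$ and that $\B(\sigma,a)\tau=\B(\sigma\tau,a\tau)$. We usually omit $\sigma$. In what follows, $d$ is the description of $\A$, and $e$ is the description of $\B(\up x_d)$, which lies over $\Gamma.d$.

\para{Unit and pairs} The semantic type $1$ has the sets $\{\eps\}$, with $|\eps|=\star$ and description $()$. The semantic type $\Sigma(\A,\B)$ has description $d\cdot e$, and
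\begin{gather*}
\Sigma(\A,\B)_\sigma=\{a\cdot b\mid a\in\A_\sigma,\ b\in\B(a)\},\\
|a\cdot b|=(|a|,|b|),\qquad \up n=\up(\fst n)\cdot\up(\snd n).
\end{gather*}
The factors $a$ and $b$ are unique because $\A_\sigma$ is a prefix code. Using the prefix property first of $\A_\sigma$ and then of $\B(a)$ shows that the result is again a prefix code. The remaining conditions follow from (N4) and Lemma~\ref{lem:desc}.

\para{Functions} Fix $\sigma:\Delta\to\Gamma$. A value $v\in V(\Delta)$ is \emph{supported in $\A$} if $v(\tau,w)$ is empty unless $w$ has a left factor in $\A_{\sigma\tau}$.

\begin{lem}[Abstraction]\label{lem:abs}
Let $f(\tau,a)$, for $a\in\A_{\sigma\tau}$, be a natural family of values. There is exactly one value $\Lambda f$ supported in $\A$ such that $(\Lambda f)\tau/a=f(\tau,a)$ for all $\tau$ and $a$.
\end{lem}
\begin{proof}
The conditions force $(\Lambda f)(\tau,a\cdot w)=f(\tau,a)(\id,w)$, with all other words empty. This is well defined because $\A_{\sigma\tau}$ is a prefix code. By naturality,
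\[
((\Lambda f)\tau/a)(\rho,w)=(\Lambda f)(\tau\rho,\,a\rho\cdot w)=f(\tau\rho,a\rho)(\id,w)=f(\tau,a)(\rho,w).\qedhere
\]
\end{proof}

Such a family $f$ is a \emph{section} of $\B$ if $f(\tau,a)\in\B(a)$ for all $\tau,a$, and there is a term $t:(\Pi(x\of A).B)\sigma$ with $|f(\tau,a)|=t\tau\,|a|$ for all $\tau,a$. By $\eta$, we then have $t=\lambda x.|f(\wk,\up x)|$, so $t$ is unique and good. The semantic type $\Pi(\A,\B)$ has description $\Pi(d,e)$, and
\begin{gather*}
\Pi(\A,\B)_\sigma=\{\Lambda f\mid f\text{ a section of }\B\},\\
|\Lambda f|=t,\qquad \up n=\Lambda\bigl((\tau,a)\mapsto\up(n\tau\,|a|)\bigr).
\end{gather*}
To check the prefix property, suppose $\Lambda f\cdot w=\Lambda f'\cdot w'$. Restricting along $\tau$ and dividing by $a$ gives
\[
f(\tau,a)\cdot(w\tau/a)=f'(\tau,a)\cdot(w'\tau/a).
\]
Hence $f(\tau,a)=f'(\tau,a)$ by the prefix property of $\B(a)$.

All three constructions commute with restriction.

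\begin{lem}[Strictness]\label{lem:strict}
The type equations \emph{(L1)--(L7)} hold for semantic types.
\end{lem}
\begin{proof}
The underlying types agree by the laws of \TT. We compare the sets, the maps $|\cdot|$ and $\up$, and the descriptions.

\para{Cases \emph{(L1)--(L3)}} The sets agree by the monoid laws, the maps $|\cdot|$ by the term equations, and the maps $\up$ by (N2). The descriptions agree because concatenation is unital and associative. For (L3) we also use $\up x_{d\cdot e}=\up x_d\cdot\up x_e$, which follows from Lemma~\ref{lem:desc}(1).

\para{Case \emph{(L4)}} Every value is supported in $1$, and $v/\eps=v$. So $\Lambda f=f(\id,\eps)$, and the sets agree. The rest follows from $t\,\star=t$, $n\,\star=n$ and $\Pi((),e)=e$.

\para{Case \emph{(L5)}} Let $\C$ be a family over $\Sigma(\A,\B)$. A value $v$ is supported in $\Sigma(\A,\B)$ if and only if it is supported in $\A$ and each $v\tau/a$ is supported in $\B(a)$. This follows from $(v\tau/a)(\rho,w)=v(\tau\rho,a\rho\cdot w)$ and the prefix property of $\A$. For such a value, membership in the left side, with term $t$, means that
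\[
v\tau/(a\cdot b)\in\C(a\cdot b)\quad\text{and}\quad |v\tau/(a\cdot b)|=t\tau\,(|a|,|b|)
\qquad\text{for all }\tau,a,b.
\]
Membership in the right side, with term $t$, is the same condition with $(v\tau/a)/b$ and $t\tau\,|a|\,|b|$. The two conditions coincide by \eqref{eq:values} and (L5). The two versions of $\up n$ have the same quotients by (N2), so they agree by Lemma~\ref{lem:abs}. The descriptions are $\Pi(d\cdot e,e')$ and $\Pi(d,\Pi(e,e'))$, where $e'$ describes $\C(\up x_d\cdot\up x_e)$. They agree by Lemma~\ref{lem:desc}(3).

\para{Case \emph{(L6)}} The only section is constantly $\eps$, its abstraction is $\eps$, and $\Pi(d,())=()$.

\para{Case \emph{(L7)}} Let $\C(a,-)$ be a family over $\B(a)$, naturally in $a$. A section of $a\mapsto\Sigma(\B(a),\C(a,-))$ factors uniquely as a pointwise product $f\cdot f'$, and by uniqueness $f$ and $f'$ are natural. Write the term of the section as $(g,h)$. Since $(g,h)\,|a|=(g\,|a|,h\,|a|)$, the family $f$ is a section of $\B$ with term $g$, and $f'$ is a section of $a\mapsto\C(a,f(a))$ with term $h$. Conversely, two such sections multiply to a section with term $(g,h)$.

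The value $\Lambda f\cdot\Lambda f'$ is supported in $\A$ and has the quotients $f\cdot f'$, by \eqref{eq:values}. Hence
\[
\Lambda(f\cdot f')=\Lambda f\cdot\Lambda f'.
\]
This shows that the sets and the maps $|\cdot|$ agree. The maps $\up$ agree by the same equation together with $(n,n')\,|a|=(n\,|a|,n'\,|a|)$.

It remains to compare the descriptions. Let $e'$ describe $\C(\up x_d,\up x_e)$. The left side has description $\Pi(d,e\cdot e')$. The right side has description $\Pi(d,e)\cdot\Pi(d,e'')$, where $e''$ describes $\C(\up x_d,b)$ for
\[
b=\up x_{\Pi(d,e)}\,/\,\up x_d=\up(x_{\Pi(d,e)}\,x_d)=(\up x_e)\theta_{d,e}.
\]
The last step is Lemma~\ref{lem:desc}(2). Since $\theta_{d,e}$ is a morphism of $\W$, naturality of $\C$ gives $e''=e'\theta_{d,e}$. Now apply Lemma~\ref{lem:desc}(3).
\end{proof}

The last case explains why $\W$ contains all neutral substitutions and not just renamings.

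\para{Base types} For an object $\xi$ that has restrictions $\xi\sigma$, let $\atom\xi$ be the value whose word at $(\sigma,\eps)$ is the single letter $\xi\sigma$ and whose other words are empty. Then $\atom\xi\sigma=\atom{\xi\sigma}$. The first letter of $(\atom\xi\cdot w)(\id,\eps)$ is $\xi$, so each of the sets below is a prefix code.
\begin{itemize}
\item The semantic type $\N$ consists of the $\atom\xi$ with $\xi::=0\mid\suc\,\xi\mid\neu n$.
\item For $a,b\in\A$, the set $\Id(\A,a,b)_\sigma$ consists of the $\atom{\neu n}$, and also contains $\atom\refl$ if $a\sigma=b\sigma$. The description is $\Id(d,|a|,|b|)$.
\item For $n'\in\Ne(\Gamma,\U_m)$, the semantic type $\mathcal E_m(n')$ consists of the $\atom{\neu n}$ and has description $\El_m(n')$.
\end{itemize}
In each case $n$ ranges over the neutrals of the underlying type, $\up n=\atom{\neu n}$, and $|\cdot|$ is the evident map.

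Call $\A$ \emph{$m$-small} if $\A\in G_m$ and its underlying type is $\El_m(c)$ for some code $c$, which is then unique. The semantic type $\U_m$ consists of the $\atom\A$ with $\A$ an $m$-small semantic type, and has $|\atom\A|=c$ and $\up n=\atom{\mathcal E_m(n)}$. It is $(m+1)$-small. The $m$-small types include $1$, $\N$, the types $\mathcal E_m(n)$ and all $k$-small types for $k<m$, and they are closed under $\Sigma$, $\Pi$ and $\Id$. For all base types, the values of $|\cdot|$ are good by (N4).

\subsection{Fundamental Theorem}

A \emph{semantic context} over $\Gamma$ is a presheaf on $\W$ in $G_\omega$, together with a natural map that sends an element $\gamma$ at $\Delta$ to a substitution $|\gamma|:\Delta\to\Gamma$. A type in it, over $A$, is a natural family of semantic types $\A(\gamma)$ with underlying types $A|\gamma|$. A term in it, over $t$, is a natural family of elements of $\A(\gamma)$ with terms $t|\gamma|$. Substitutions are natural maps that lie over syntactic substitutions. Context extension consists of the pairs $(\gamma,a)$ with $a\in\A(\gamma)$.

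\begin{thm}[Interpretation]\label{thm:fund}
These data form a model of \TT. Consequently, there is an interpretation $\sem{-}$ that preserves all formers and sends each context, substitution, type and term to a semantic one lying over it.
\end{thm}
\begin{proof}
The data form a category with families, with substitution given by precomposition. Type formers are interpreted pointwise by the constructions above. We interpret $\star$ by $\eps$, pairing by product, projections by unique factorization, application by quotient, and abstraction by $\Lambda$. The $\beta$- and $\eta$-laws follow from unique factorization and Lemma~\ref{lem:abs}. The type equations (L1)--(L7) hold by Lemma~\ref{lem:strict}. The term equations hold by the monoid laws and \eqref{eq:values}.

A code former applies the corresponding construction to small semantic types and returns the result $\A$ as $\atom\A$. Decoding sends $\atom\A$ to $\A$, and is therefore injective.

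On $\atom\xi$, we define $\rec$ by recursion on $\xi$, using its computation rules for $0$ and $\suc$. On $\atom{\neu n}$ it returns $\up\rec(C,z,u,n)$, where $C,z,u$ are the syntactic arguments under $|\gamma|$. These are good. Indeed, evaluating the semantic motive at $\up x$ gives a description of $C$. The term $z$ is the term of a value, and so is $u$, by evaluating the semantic step at $(\up x,\up y)$.

Similarly, $\J$ returns $\up\J(C,c,n)$ on $\atom{\neu n}$. On $\atom\refl$ it returns the value of $c$, which has the right type because the two endpoints are then equal values. Both eliminators are natural by (N1), commute with substitution, and satisfy their computation rules by definition.

Taking underlying syntax is a morphism from this model to the initial one. By initiality, it has a section.
\end{proof}

A neutral substitution $\sigma:\Delta\to\Gamma$ gives an environment $\up\sigma\in\sem\Gamma(\Delta)$, by applying $\up$ to its entries from left to right. We have $(\up\sigma)\tau=\up(\sigma\tau)$. Write $\widehat A=\sem A(\up\id)$ and $\widehat t=\sem t(\up\id)$. Then $\widehat t\in\widehat A$ and $|\widehat t\,|=t$.

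\begin{lem}[Neutrals evaluate to themselves]\label{lem:stable}
If $n\in\Ne(\Gamma,A)$ and $t=|n|$, then $\widehat t=\up n$ in $\widehat A$.
\end{lem}
\begin{proof}
By induction on the generation of $n$, using (N3). For a variable this is the definition of $\up\id$. For $\star$, pairs and projections it follows from the definition of $\up$ at $1$ and $\Sigma$. For an application $n\,a$, the induction hypothesis gives the value $\up n/\widehat a=\up(n\,|\widehat a|)=\up(n\,a)$. For $\rec$ and $\J$, the eliminated term evaluates to $\atom{\neu n}$, and the claim is the defining clause of the eliminator.
\end{proof}

\begin{thm}[Unique forms]\label{thm:forms}
The following hold for every system of neutrals.
\begin{enumerate}[\em(1)]
\item All types and terms are good.
\item Every type has exactly one description.
\item Every term of type $\N$ can be written in exactly one way as $\suc^k\,0$ or $\suc^k|n|$.
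\item Every term of type $\Id(A,a,b)$ can be written in exactly one way as $\refl$, with $a=b$, or as $|n|$.
\item Every term of type $\El_m(n')$, for a neutral $n'$, is $|n|$ for exactly one $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $D(A)$ be the description of $\widehat A$. Its existence and the equation $t=|\widehat t\,|$ give (1).

For (2), we show $D(|d|)=d$ and $D(|p|)=p$ by simultaneous induction, identifying $p$ with a list of length one. The cases $()$, $\N$, $\U_m$ and $\Id$ are immediate from the definitions and the induction hypothesis. The case $\El_m(n)$ is Lemma~\ref{lem:stable}. For $p\cdot d$ and $\Pi(p,q)$, the domain has description $p$ by induction, and $x_p=(x,\star)=x$. Thus the second part is evaluated over $\Gamma,x\of|p|$ in the environment $(\up\wk,\up x)=\up\id$, and the induction hypothesis applies to it as well.

In (3)--(5), existence follows from the shape of $\widehat t$. For uniqueness, observe that the listed forms evaluate to $\atom{\suc^k 0}$, $\atom{\suc^k(\neu n)}$, $\atom\refl$ and $\atom{\neu n}$ respectively, by Lemma~\ref{lem:stable}.
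\end{proof}

\section{Factorization of Types and Canonicity}\label{sec:meta}

For the first system, we declare all types and terms good. The \emph{stuck} terms are the least collection of terms closed under \eqref{eq:ops}. We take them as neutrals, with $|\cdot|$ the inclusion. By induction, stuck terms are closed under substitution of stuck terms, which gives (N1). Condition (N2) holds because its equations hold in \TT. Conditions (N3) and (N4) hold by definition.

From now on, $D(A)$ is the unique description of $A$ in this system, and $\len A$ is its length. A type is \emph{prime} if it has length one. We let $P,Q$ range over prime types.

\begin{thm}[Unique factorization]\label{thm:factor}\leavevmode
\begin{enumerate}[\em(1)]
\item Every type can be written in exactly one way as $1$ or as $\Sigma(x\of P).B$.
\item Every prime type can be written in exactly one way as $\N$, $\U_m$, $\Id(A,a,b)$, $\El_m(t)$ with $t$ stuck, or $\Pi(x\of P).Q$. All these types are prime.
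\item $D(A\sigma)=D(A)\sigma$ for stuck substitutions $\sigma$. Thus such substitutions preserve lengths and the forms in \emph{(1)} and \emph{(2)}.
\item Let $d=D(A)$ and $e=D(B[x_d])$. Then $D(\Sigma(x\of A).B)=d\cdot e$ and $D(\Pi(x\of A).B)=\Pi(d,e)$. Their lengths are $\len A+\len B$ and $\len B$.
\end{enumerate}
\end{thm}
\begin{proof}
Parts (1) and (2) restate Theorem~\ref{thm:forms}(2). In (3) and (4), the right sides describe the given types, by Lemma~\ref{lem:desc} in the case of (4). So the equations follow from uniqueness. Finally, $e$ has length $\len B$ by (3).
\end{proof}

\begin{cor}[Canonicity and consistency]\label{cor:canon}
Every closed term of type $\N$ is equal to exactly one numeral. There is no closed term of type $\Id(\N,0,1)$.
\end{cor}
\begin{proof}
Every closed stuck term has type $1$, by induction on its generation. For pairs, use (L1). For projections and applications, use the lengths in Theorem~\ref{thm:factor}(4). Variables cannot occur, and neither can $\rec$ or $\J$, because $\N$ and identity types are prime. The claims now follow from Theorem~\ref{thm:forms}(3,4).
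\end{proof}

\section{Normal Forms and Decidability}\label{sec:nf}

The first system does not say when two stuck terms are equal. For this we need a canonical way to write them. As Example~\ref{ex:vec} suggests, we apply a function to one prime argument at a time and factor the result after each application.

\subsection{Spines and Normal Forms}

Let $t:A$ be stuck and let $D(A)=p_1\cdots p_k$. Then $t$ is uniquely a tuple $(t_1,\dots,t_k)$ with $t_j:|p_j|[t_1,\dots,t_{j-1}]$. The $t_j$ are stuck, so their types are prime by Theorem~\ref{thm:factor}(3).

\para{Spines} \emph{Heads} $h$ and \emph{spines} $s$ are the well-typed trees given by
\[
h::=x\mid s\,a\mid\rec(C,z,u,s)\mid\J(C,c,s)
\qquad\qquad s::=h.j\,.
\]
Here $C,a,z,u,c$ are types and terms modulo equality. In $s\,a$, the spine $s$ has a type $\Pi(x\of P).Q$, and $a:P$. Each head has an evident type $A$ and a stuck term $|h|:A$. In $h.j$ we require $1\le j\le\len A$, and $|h.j|$ is the $j$th entry of $|h|$, with its prime type.

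A \emph{row} of type $A$, where $D(A)=p_1\cdots p_k$, is a list of spines $s_1\cdots s_k$ in which $s_j$ has type $|p_j|[s_1,\dots,s_{j-1}]$. Its term is the stuck tuple $(|s_1|,\dots,|s_k|)$. A head $h$ of type $A$ gives the row $\vec h=(h.1)\cdots(h.k)$, whose term is $|h|$.

\para{Normal forms} Normal forms are finite trees in which variables are de Bruijn indices. We assign them by the inductive rules below. The relation $\Downarrow$ concerns arbitrary types and their terms, $\downarrow$ concerns prime types and their terms, and $\leadsto$ concerns heads and spines. Contexts are implicit, and are extended under binders.

\smallskip\noindent Types:
\begin{gather*}
\frac{}{1\Downarrow()}\qquad
\frac{P\downarrow\pi\quad B\Downarrow\delta}{\Sigma(x\of P).B\Downarrow\pi\cdot\delta}\qquad
\frac{}{\N\downarrow\N}\qquad
\frac{}{\U_m\downarrow\U_m}\qquad
\frac{s\leadsto\nu}{\El_m|s|\downarrow\El_m\,\nu}\\[1ex]
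\frac{P\downarrow\pi\quad Q\downarrow\pi'}{\Pi(x\of P).Q\downarrow\Pi(\pi,\pi')}\qquad
\frac{A\Downarrow\delta\quad a\Downarrow\alpha:A\quad b\Downarrow\beta:A}{\Id(A,a,b)\downarrow\Id(\delta,\alpha,\beta)}
\end{gather*}
Terms:
\begin{gather*}
\frac{}{\star\Downarrow():1}\qquad
\frac{a\downarrow\alpha:P\quad b\Downarrow\beta:B[a]}{(a,b)\Downarrow\alpha\cdot\beta:\Sigma(x\of P).B}\qquad
\frac{f\,x\downarrow\alpha:Q}{f\downarrow\lambda\alpha:\Pi(x\of P).Q}\qquad
\frac{\El_m(c)\Downarrow\delta}{c\downarrow\mathsf{code}\,\delta:\U_m}\\[1ex]
\frac{}{0\downarrow0:\N}\qquad
\frac{a\downarrow\alpha:\N}{\suc\,a\downarrow\suc\,\alpha:\N}\qquad
\frac{}{\refl\downarrow\refl:\Id(A,a,a)}\qquad
\frac{s\leadsto\nu}{|s|\downarrow\neu\nu:P}
\end{gather*}
In the last rule, the type $P$ of $s$ must be $\N$, an identity type, or $\El_m(t)$ with $t$ stuck.

\smallskip\noindent Heads and spines:
\begin{gather*}
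\frac{}{x\leadsto x}\qquad
\frac{h\leadsto\nu}{h.j\leadsto\nu.j}\qquad
\frac{s\leadsto\nu\quad a\downarrow\alpha:P}{s\,a\leadsto\nu\,\alpha}\\[1ex]
\frac{s\leadsto\nu\quad C\Downarrow\delta\quad z\Downarrow\alpha\quad u\Downarrow\beta}{\rec(C,z,u,s)\leadsto\rec(\delta,\alpha,\beta,\nu)}\qquad
\frac{s\leadsto\nu\quad C\Downarrow\delta\quad c\Downarrow\alpha}{\J(C,c,s)\leadsto\J(\delta,\alpha,\nu)}
\end{gather*}
Here $z,u,c$ are taken at the types required by the eliminators.

\subsection{The Second System of Neutrals}

We now call a type, term or spine \emph{good} if it has a normal form. At a prime type, $\Downarrow$ and $\downarrow$ give the same notion of goodness, by (L2). The neutrals of type $A$ are the rows of type $A$ that consist of good spines. Their operations are defined as follows.

\para{Variables, pairs and eliminators} A variable $x$ is represented by $\vec x$, and $\star$ by the empty row. By Theorem~\ref{thm:factor}(3,4), the rows of type $\Sigma(x\of A).B$ are exactly the concatenations of a row $n$ of type $A$ with a row of type $B[n]$. So we let pairing be concatenation, and we let the projections cut a row after $\len A$ entries. A row of type $\N$ or of an identity type is a single spine. On it, $\rec$ and $\J$ return $\vec h$ for the corresponding head $h$.

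\para{Application} First let $n=s_1\cdots s_k$ have type $\Pi(x\of P).B$, where $D(B)=q_1\cdots q_k$. By Theorem~\ref{thm:factor}(4), the spine $s_j$ has type $\Pi(x\of P).Q_j$ with
\[
Q_j=|q_j|[s_1\,x,\dots,s_{j-1}\,x].
\]
The type $Q_j$ is prime. For a good term $a:P$, put
\[
n\mathbin@ a=\overrightarrow{s_1\,a}\ \cdots\ \overrightarrow{s_k\,a}.
\]
The $j$th block is a row of type $Q_j[a]$. By the description of pairing, $n\mathbin@ a$ is therefore a row of type $B[a]$. By (L6) and (L7), its term is $|n|\,a$.

A good term $a$ of an arbitrary type has a list $\comp(a)$ of \emph{components}. It is empty at type $1$, and it is $a_1$ followed by $\comp(a')$ for $(a_1,a'):\Sigma(x\of P).B$. This recursion is unambiguous by Theorem~\ref{thm:factor}(1). It terminates, with good components, because it follows the derivation of a normal form. If $\comp(a)=a_1\cdots a_r$, we define
\[
n\,a=n\mathbin@ a_1\mathbin@\cdots\mathbin@ a_r.
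\]
By (L4) and (L5), this row has the right type and its term is $|n|\,a$.

\para{Substitution} Let $\sigma$ be a list of rows. Define $(x.j)\sigma$ to be the $j$th entry of $\sigma(x)$. For any other head $h$, put $(h.j)\sigma=(h\sigma).j$, where $h\sigma$ substitutes in all parts of $h$. The terms of $\sigma$ are stuck, so Theorem~\ref{thm:factor}(3) shows that this is a well-typed spine with $|s\sigma|=|s|\sigma$.

\begin{lem}[Closure properties]\label{lem:closure}\leavevmode
\begin{enumerate}[\em(1)]
\item Substitution of rows of good spines preserves goodness.
\item If $a$ and $b$ are good, then so is $(a,b)$, and $\comp(a,b)=\comp(a)\,\comp(b)$.
\item If $b:B$ is good over $\Gamma,x\of A$, then $\lambda x.b$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on the derivation of a normal form. Each rule remains applicable by Theorem~\ref{thm:factor}(3), and a spine $x.j$ becomes a good spine by assumption. To pass under a binder we must weaken the substitution. We therefore carry out the induction first for renamings, and then in general.

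(2) By induction on the length of $\comp(a)$. If it is zero, then $a=\star:1$ and $(a,b)=b$. Otherwise $a=(a_1,a')$ with $a_1$ of prime type. Then $(a,b)=(a_1,(a',b))$ by (L3), and the induction hypothesis applies to $(a',b)$.

(3) By induction on the length of $\comp(b)$. If $B=1$, use (L6). Otherwise $B=\Sigma(y\of Q).B'$ and $b=(b_1,b')$. By (L7),
\[
\lambda x.b=(\lambda x.b_1,\ \lambda x.b').
\]
The first entry has the prime type $\Pi(x\of A).Q$. The second has type $\Pi(x\of A).B'[b_1]$ and is good by induction. For the first, let $d=D(A)$ have variables $x_1\of P_1,\dots,x_k\of P_k$. By (L4) and (L5),
\[
\Pi(x\of A).Q=\Pi(x_1\of P_1)\cdots\Pi(x_k\of P_k).Q[x_d],
\qquad (\lambda x.b_1)\,x_1\cdots x_k=b_1[x_d].
\]
The term $b_1[x_d]$ is good by (1), since $x_d$ is the term of the row $(x_1.1)\cdots(x_k.1)$. Now apply the rule for functions $k$ times.
\end{proof}

\begin{lem}\label{lem:second}
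Rows of good spines form a system of neutrals.
\end{lem}
\begin{proof}
(N1) Goodness is preserved by Lemma~\ref{lem:closure}(1), and functoriality holds by induction on spines. Substitution commutes with the operations because it preserves lengths and satisfies $\comp(a\sigma)=\comp(a)\sigma$. Both facts follow from Theorem~\ref{thm:factor}(3).

(N2) The claims about $1$ and pairing, and the laws (L1)--(L3), are properties of concatenation. Laws (L4) and (L5) follow because $\comp(\star)$ is empty and by Lemma~\ref{lem:closure}(2). Laws (L6) and (L7) hold because $-\mathbin@ a$ acts on each spine separately and so preserves the empty row and concatenation.

(N3) A row is a tuple of spines, and a spine $h.j$ is obtained from $\vec h$ by projections. The row $\vec h$ is a variable, or arises from a smaller spine by application, $\rec$ or $\J$.

(N4) Pairs and abstractions are covered by Lemma~\ref{lem:closure}. The other clauses for terms are rules of the normal form relation. Finally, replacing spines by their terms turns a description in this system into one in the first system. So its entries denote prime types, and induction on the description gives a normal form.
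\end{proof}

\begin{thm}[Normalization]\label{thm:nf}
Every type and every term has exactly one normal form. Two types over the same context, or two terms of the same type, are equal if and only if their normal forms are identical.
\end{thm}
\begin{proof}
Existence is Theorem~\ref{thm:forms}(1) for the second system.

For uniqueness, we check that the subject of a judgement determines the last rule and the subjects of its premises. For heads and spines this is clear. For types, and for the type-directed term rules, it follows from Theorem~\ref{thm:factor}(1,2), except for the choice of $s$ in $\El_m|s|$. That choice is unique by Theorem~\ref{thm:forms}(2) for the second system.

The remaining subjects are terms of type $\N$, $\Id(A,a,b)$, or $\El_m(t)$ with $t$ stuck. In the last case, the type has a normal form, so $t$ is the term of a good spine. Thus Theorem~\ref{thm:forms}(3--5) for the second system determines the rule and its premise in all three cases.

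Since types and terms are taken modulo equality, equal ones have the same normal form. We prove the converse by induction on the normal form, simultaneously for types, for terms of a common type, and for heads and spines over a common context. In each rule, we compare the premises from left to right. The earlier comparisons ensure that the later subjects have the same context and type. In particular, for $s\,a$ and $\J(C,c,s)$, equality of the spines determines $P$ and $A,a,b$ respectively, by Theorem~\ref{thm:factor}(2). The conclusions are then equal by congruence, by $\eta$ for functions, and by injectivity of decoding for codes.
\end{proof}

\subsection{Decidability}\label{sec:decide}

\begin{thm}\label{thm:decide}
Normal forms are computable, and all judgements of \TT\ are decidable.
\end{thm}
\begin{proof}
Represent types and terms by raw expressions. Derivability in \TT\ is recursively enumerable. Hence so are the statements that a term is stuck and that $d$ is a description of $A$ in the first system. By Theorem~\ref{thm:forms}(2), we can therefore compute $D(A)$ and $\len A$ by search.

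It follows that the normal form rules have finitely many premises and recursively enumerable side conditions, so their derivations can be enumerated. By Theorem~\ref{thm:nf}, the search for a normal form of a well-formed expression terminates and its result is unique. Comparing the results decides equality of well-formed types and terms. Contexts and substitutions are compared entrywise.

Well-formedness is decided by recursion on the raw expression, computing at the same time its context and, for a term, its type. An annotated former is well formed exactly when its arguments are well formed and have the contexts and types required by its rule. This amounts to finitely many equality tests between well-formed expressions. One further test decides whether a term has a given type.
\end{proof}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:nf} and~\ref{thm:decide} with Corollary~\ref{cor:canon}.

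\section{Conclusions}

The unit, associativity, currying and distributivity isomorphisms can all be made judgemental in Martin-L\"of type theory without losing canonicity or decidability. Injectivity of $\Pi$ and $\Sigma$ fails, and unique factorization into prime types takes its place in the meta-theory.

Two practical questions remain. Our decision procedure finds normal forms by search, and an implementation would need a direct evaluator. Also, we have decided typing for annotated terms only. Projection and application are ambiguous without annotations, so a usable surface language needs a convention for resolving them, for which prime factorization is a natural basis.

\begin{thebibliography}{SDM21}

\bibitem[AS12]{AS12}
A.~Abel and G.~Scherer.
On irrelevance and algorithmic equality in predicative type theory.
\emph{Logical Methods in Computer Science}, 8(1:29), 2012.

\bibitem[A\"OV18]{AOV18}
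A.~Abel, J.~\"Ohman, and A.~Vezzosi.
Decidability of conversion for type theory in type theory.
\emph{Proc.\ ACM Program.\ Lang.}, 2(POPL), 2018.

\bibitem[AbS24]{AbS24}
C.~B. Aberl\'e and D.~I. Spivak.
Polynomial universes in homotopy type theory.
arXiv:2409.19176, 2024.

\bibitem[AK17]{AK17}
T.~Altenkirch and A.~Kaposi.
Normalisation by evaluation for type theory, in type theory.
\emph{Logical Methods in Computer Science}, 13(4), 2017.

\bibitem[AN18]{AN18}
S.~Awodey and C.~Newstead.
Polynomial pseudomonads and dependent type theory.
arXiv:1802.00997, 2018.

\bibitem[BDL92]{BDL92}
K.~Bruce, R.~Di~Cosmo, and G.~Longo.
Provable isomorphisms of types.
\emph{Mathematical Structures in Computer Science}, 2(2):231--247, 1992.

\bibitem[dB91]{dB91}
N.~G. de~Bruijn.
Telescopic mappings in typed lambda calculus.
\emph{Information and Computation}, 91(2):189--204, 1991.

\bibitem[Coq19]{Coq19}
T.~Coquand.
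Canonicity and normalization for dependent type theory.
\emph{Theoretical Computer Science}, 777:184--191, 2019.

\bibitem[DD19]{DD19}
A.~D\'iaz-Caro and G.~Dowek.
Proof normalisation in a logic identifying isomorphic propositions.
In \emph{FSCD 2019}. arXiv:1501.06125.

\bibitem[Dyb96]{Dyb96}
P.~Dybjer.
Internal type theory.
In \emph{TYPES '95}, LNCS 1158, pages 120--134. Springer, 1996.

\bibitem[HS97]{HS97}
M.~Hofmann and T.~Streicher.
Lifting Grothendieck universes.
Note, 1997.

\bibitem[PV07]{PV07}
E.~Palmgren and S.~J. Vickers.
Partial Horn logic and cartesian categories.
\emph{Annals of Pure and Applied Logic}, 145(3):314--353, 2007.

\bibitem[Sol83]{Sol83}
S.~V. Soloviev.
The category of finite sets and Cartesian closed categories.
\emph{Journal of Soviet Mathematics}, 22(3):1387--1400, 1983.

\bibitem[SDM21]{SDM21}
C.~F. Sottile, A.~D\'iaz-Caro, and P.~E. Mart\'inez L\'opez.
Polymorphic System~I.
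arXiv:2101.03215, 2021.

\bibitem[SR98]{SR98}
T.~Streicher and B.~Reus.
Classical logic, continuation semantics and abstract machines.
\emph{Journal of Functional Programming}, 8(6):543--572, 1998.

\end{thebibliography}
\end{document}
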